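# A short energy proof of the second-derivative asymptotics for averaged Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon and Dabkowski recently compared the averaged Green's function of a random elliptic difference operator on $\mathbb Z^d$ with the homogenized one. They showed that the second differences agree up to $O(|x|^{-d-\alpha})$, at arbitrary ellipticity contrast and without a maximum principle. We give a short, self-contained proof based on energy estimates and the Efron–Stein inequality. The main point is that the averaged heat kernel is almost a convolution semigroup. With the Helffer–Sjöstrand formula, the same argument gives their theorem for massless gradient fields.

## 1. Introduction

### 1.1 The theorems

Fix $d\ge2$ and $0<\lambda\le1$. Let $\mathcal S$ be the set of real symmetric $d\times d$ matrices between $\lambda I$ and $I$. Let $(a(x))_{x\in\mathbb Z^d}$ be a stationary $\mathcal S$-valued random field, realized on $\Omega=\mathcal S^{\mathbb Z^d}$ with shifts $\tau_xa=a(x+\cdot)$. Put
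$$\nabla_ju(x)=u(x+e_j)-u(x),\qquad \nabla_j^*u(x)=u(x-e_j)-u(x),\qquad L=\nabla^*a\nabla .$$
The averaged Green's function is $G_\eta(x)=\mathbb E[(\eta+L)^{-1}(x,0)]$. The homogenized matrix $\bar a\in\mathcal S$ is given by the usual formula
$$\xi\cdot\bar a\xi=\inf_{f\in L^2(\Omega;\mathbb R)}\mathbb E\big[(\xi+Df)\cdot a(0)(\xi+Df)\big],\qquad D_jf=f\circ\tau_{e_j}-f. \tag{1.1}$$
Let $\bar G_\eta$ be the Green's function of $\eta+\nabla^*\bar a\nabla$ on $\mathbb Z^d$.

**Theorem A** ([CD, Theorem 1.1]). *Suppose that the matrices $a(x)$ are i.i.d. There are $\alpha,\gamma,C>0$, depending only on $d$ and $\lambda$, such that for all $0<\eta\le1$ and $x\in\mathbb Z^d$,*
$$|\nabla\nabla^*G_\eta(x)-\nabla\nabla^*\bar G_\eta(x)|\le \frac{C\,e^{-\gamma\sqrt\eta|x|}}{(1+|x|)^{d+\alpha}} . \tag{1.2}$$

For the second theorem, let $V\in C^2(\mathbb R^d)$ satisfy $\lambda I\le V''\le I$. Consider real fields $\psi$ on $(\mathbb Z/N\mathbb Z)^d$ with density proportional to $e^{-\mathcal H}$, where
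$$\mathcal H(\psi)=\sum_x\big[V(\nabla\psi(x))+\kappa^2\psi(x)^2\big]. \tag{1.3}$$
The massless gradient field $\omega$ is the limit in law of $\nabla\psi$ as $N\to\infty$ and then $\kappa\to0$; see [FS, CD].

**Theorem B** ([CD, Theorem 1.2]). *Let $a(x)=\tilde a(\omega(x))$, where $\tilde a:\mathbb R^d\to\mathcal S$ is $C^1$ with derivative bounded by $\Lambda$. Then (1.2) holds with $C=C_1(1+\Lambda)$, where $\alpha,\gamma,C_1>0$ depend only on $d$ and $\lambda$.*

Both theorems remain true, away from the singularity, if $\bar G_\eta$ is taken to be the homogenized Green's function on $\mathbb R^d$. We check this in §6.2.

### 1.2 Previous results

For arbitrary stationary fields, Conlon and Naddaf [CN] obtained the decay $|x|^{-d+\varepsilon}$ for $\nabla\nabla^*G_\eta$. Delmotte and Deuschel [DD] obtained $|x|^{-d}$ using De Giorgi–Nash–Moser theory. Conlon, Giunti and Otto [CGO] proved the analogous bound for continuum systems.

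Conlon and Spencer [CS] established (1.2) by an argument that invokes [DD]. As explained in [CD], this requires $e^{-tL}$ to preserve positivity, as it does for diagonal $a$.

At small ellipticity contrast, Bourgain's method gives much finer information [B, KiL, KeL, DLP]. In the continuum, large-scale regularity theory gives two-scale expansions of the quenched Green's function [BGO, AKM].

To our knowledge, the only previous proof of Theorems A and B in full generality is that of Conlon and Dabkowski [CD]. It expands the effective symbol in a Neumann series and bounds almost $d$ derivatives of each term in weak $L^p$ spaces, by multilinear interpolation. It combines these bounds with Calderón–Zygmund theory and Bourgain's path decomposition. It then relies on [CS] for the Hölder continuity of the symbol and for the final step.

### 1.3 What is new

Our contribution is the proof. It uses no singular integrals, interpolation theorems or perturbation theory in the contrast. It quotes no Green's function estimate and no quantitative homogenization result.

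Let $k_t(x)=\mathbb E[e^{-tL}(x,0)]$, and let $\phi_t$ be its Fourier transform. A single Duhamel formula shows that $k_{2t}\approx k_t*k_t$ in two senses (Proposition 4).

1. We have $\phi_{2t}\approx\phi_t^2$ at low frequencies. Iterating this shows that $\phi_t$ is uniformly close to the homogenized symbol $\bar\phi_t$.
2. We have $\nabla\nabla^*k_{2t}(x)\approx\nabla\nabla^*(k_t*k_t)(x)$ for large $|x|$. This lets us replace $\phi_{2t}-\bar\phi_{2t}$ by $(\phi_t-\bar\phi_t)(\phi_t+\bar\phi_t)$.

In this product the first factor is uniformly small, and the second has the right weighted integral. The high frequencies, which are the obstacle in [CS, CD], therefore need no separate regularity theory.

The ingredients are classical: Widman's hole filling [W], Gaffney's exponential weights [G], Nash's differential inequality [N], and the Efron–Stein inequality [ES]. Combining a variance inequality with a small deterministic gain of regularity goes back to Naddaf and Spencer [NS2]. Gloria, Neukamm and Otto used such inequalities together with Duhamel's formula [GNO1] and with hole filling [GNO2]. Splitting a mixed derivative at half time and using stationarity is an idea of [DD]. The operators $L_\xi$ below appear in [CN, CS].

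**Conventions.** Constants $c,C>0$ depend only on $d$ and $\lambda$. We write $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix. The norms of $\ell^2(\mathbb Z^d)$ and $\ell^2(S)$ are $\|\cdot\|$ and $\|\cdot\|_S$. For a Hilbert-space-valued random variable, $\|F\|_{\mathbb P}=(\mathbb E\|F\|^2)^{1/2}$. The kernel of an operator $T$ is $T(x,y)$. Finally, $Q_r=[-r,r]^d\cap\mathbb Z^d$ and $P_t=e^{-tL}$.

The operator $L$ has finite range and bounded coefficients. So the exponential series for $P_t$ converges on $\ell^1$, $\ell^2$ and $\ell^\infty$, uniformly in $a$. On $\ell^2$ we have $0\le L\le4d$.

## 2. Deterministic estimates

In this section $a\in\Omega$ is arbitrary.

**Lemma 1** (hole filling). *There is $\theta=\theta(d,\lambda)\in(0,1)$ such that, for all $u:\mathbb Z^d\to\mathbb R$ and all integers $1\le r\le R$,*
$$\|\nabla u\|_{Q_r}^2\le C(r/R)^\theta\big(\|\nabla u\|_{Q_R}^2+R^2\|Lu\|_{Q_R}^2\big).$$

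*Proof.* Put $\mathcal E(r)=\|\nabla u\|^2_{Q_r}$ and $\chi(x)=\min\{1,(3-|x|_\infty/r)_+\}$. Let $v$ be $u$ minus its $\chi$-weighted mean, so that $\sum\chi v=0$.

The weighted mean differs from the ordinary mean $u_*$ over $Q_{3r}$ by at most $Cr^{-d/2}\|u-u_*\|_{Q_{3r}}$. The Poincaré inequality on a cube therefore gives $\|v\|_{Q_{3r}}\le Cr\,\mathcal E(3r)^{1/2}$.

Summation by parts gives
$$\sum_x\chi\,\nabla u\cdot a\nabla u=\sum_x\chi\, v\,Lu-\sum_{x,j}v(x+e_j)\,\nabla_j\chi(x)\,(a\nabla u)_j(x). \tag{2.1}$$
Here $|\nabla_j\chi|\le1/r$, and $\nabla_j\chi(x)=0$ unless $x\notin Q_r$ and $x,x+e_j\in Q_{3r}$. Hence
$$\begin{aligned}\mathcal E(r)&\le C\,\mathcal E(3r)^{1/2}\Big(r\|Lu\|_{Q_{3r}}+\big(\mathcal E(3r)-\mathcal E(r)\big)^{1/2}\Big)\\&\le\tfrac12\mathcal E(3r)+C_*\Big(r^2\|Lu\|^2_{Q_{3r}}+\mathcal E(3r)-\mathcal E(r)\Big).\end{aligned}$$
With $q=(C_*+\frac12)/(C_*+1)\in[\frac12,1)$, this yields $\mathcal E(r)\le q\,\mathcal E(3r)+r^2\|Lu\|^2_{Q_{3r}}$.

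Iterate $n$ times, where $3^nr\le R<3^{n+1}r$. Since $\sum_{j<n}(9q)^j\le(9q)^n$, we obtain $\mathcal E(r)\le q^n\big(\mathcal E(R)+R^2\|Lu\|_{Q_R}^2\big)$. Define $\theta$ by $q=3^{-\theta}$. ∎

Set $\beta=\theta/4$, and define
$$m_t=\|(\nabla P_t)(0,\cdot)\|=\|(P_t\nabla^*)(\cdot,0)\|,\qquad n_t(x)=|(\nabla P_t\nabla^*)(x,0)| .$$

**Lemma 2.** *For $t\ge0$ and $0\le\mu\le1$,*
$$m_t\le C(1+t)^{-1/2-\beta},\qquad \|n_t\|\le C(1+t)^{-1/2}\,m_{t/2}, \tag{2.2}$$
$$|P_t(x,y)|\le\exp\big(C\mu^2t-\mu|x-y|\big). \tag{2.3}$$

*Proof.* By ellipticity and the spectral theorem,
$$\|\nabla P_tf\|\le C(1+t)^{-1/2}\|f\|,\qquad\|LP_tf\|\le C(1+t)^{-1}\|f\|.$$
Apply Lemma 1 to $P_tf$ with $r=1$ and $R=\lceil\sqrt{1+t}\,\rceil$. This gives $|\nabla P_tf(0)|\le C(1+t)^{-1/2-\beta}\|f\|$, which is the bound on $m_t$ by duality. The bound on $n_t$ follows from $\nabla P_t\nabla^*=(\nabla P_{t/2})(P_{t/2}\nabla^*)$.

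For $\zeta\in\mathbb R^d$ with $|\zeta|=\mu$, let $\nabla^\zeta=e^{-\zeta\cdot x}\nabla e^{\zeta\cdot x}$. It differs from $\nabla$ by at most $C\mu$ in operator norm. So for real $u\in\ell^2$,
$$(u,e^{\zeta\cdot x}Le^{-\zeta\cdot x}u)=(\nabla^\zeta u,a\nabla^{-\zeta}u)\ge\lambda\|\nabla u\|^2-C\mu\|u\|\|\nabla u\|-C\mu^2\|u\|^2\ge-C\mu^2\|u\|^2 .$$
The conjugated semigroup thus has norm at most $e^{C\mu^2t}$. Its kernel is $e^{\zeta\cdot(x-y)}P_t(x,y)$. Choosing $\zeta$ in the direction of $x-y$ gives (2.3). ∎

## 3. The averaged heat kernel

This section uses only stationarity. Let $\mathbb T=[-\pi,\pi]^d$, with normalized Lebesgue measure. For $\xi\in\mathbb T$, put
$$k_t(x)=\mathbb E P_t(x,0),\qquad\phi_t(\xi)=\sum_xk_t(x)e^{-i\xi\cdot x},\qquad\sigma_j(\xi)=e^{i\xi_j}-1 .$$
Then $\mathbb EP_t$ is convolution by $k_t$, the symbol of $\nabla\nabla^*$ is $\sigma\sigma^*$, and $\frac2\pi|\xi|\le|\sigma(\xi)|\le|\xi|$.

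On $L^2(\Omega;\mathbb C)$ define
$$D_{\xi,j}f=e^{i\xi_j}f\circ\tau_{e_j}-f,\qquad L_\xi=D_\xi^*\,a(0)D_\xi\ge0,\qquad U_t=e^{-tL_\xi}1 .$$
On functions of the form $x\mapsto e^{i\xi\cdot x}f(\tau_xa)$, the operators $\nabla$ and $L$ act by applying $D_\xi$ and $L_\xi$ to $f$. Hence the plane wave $w_\xi(x)=e^{i\xi\cdot x}$ satisfies
$$(P_tw_\xi)(x)=e^{i\xi\cdot x}\,U_t(\tau_xa). \tag{3.1}$$
Taking expectations at $x=0$ gives
$$\phi_t(\xi)=\mathbb EU_t=(1,e^{-tL_\xi}1). \tag{3.2}$$
In particular $0\le\phi_t\le1$, the function $\phi_t$ is nonincreasing in $t$, and $\mathbb E|U_t|^2=\phi_{2t}$.

Since $(1,L_\xi1)\le|\xi|^2$, the spectral theorem gives
$$\lambda\|D_\xi U_t\|_{\mathbb P}^2\le(1,L_\xi e^{-2tL_\xi}1)\le\min\{|\xi|^2,1/t\}.$$
We also have $\mathbb ED_\xi U_t=\sigma\phi_t$. Therefore
$$\|D_\xi U_t\|_{\mathbb P}\le C|\xi|,\qquad\phi_t(\xi)\le\frac C{|\xi|\sqrt t}. \tag{3.3}$$

The next lemma is Nash's argument, with $0\le\phi_t\le1$ in place of the maximum principle.

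**Lemma 3.** *For $t\ge0$,*
$$J(t):=\int_{\mathbb T}|\sigma|^2\phi_t\le C(1+t)^{-1-d/2},\qquad\|m_t\|_{\mathbb P}\le C(1+t)^{-1/2-d/4}.$$

*Proof.* By Fourier inversion and stationarity,
$$J(2t)=\mathbb E\operatorname{tr}(\nabla P_{2t}\nabla^*)(0,0)=\mathbb Em_t^2=\mathbb E\sum_y|(\nabla P_t)(-y,0)|^2=\mathbb E\|\nabla P_t\delta_0\|^2 .$$
So it suffices to bound $J$. Let $Y(t)=k_t(0)=\int_{\mathbb T}\phi_t$. Then
$$-Y'(t)=\mathbb E(P_{t/2}\delta_0,LP_{t/2}\delta_0)\ge\lambda J(t).$$
Splitting the integral for $Y$ at $|\xi|=\rho$ gives $Y\le C\rho^d+C\rho^{-2}J$ for every $\rho>0$. Hence $Y\le CJ^{d/(d+2)}$.

It follows that $Y'\le-cY^{1+2/d}$, so $Y(t)\le Ct^{-d/2}$. Since $J$ is nonincreasing, $\lambda\frac t2J(t)\le Y(t/2)$. Together with $J\le4d$, this proves the lemma. ∎

We write $\bar k_t$ and $\bar\phi_t=\exp(-t\,\sigma^*\bar a\sigma)$ for the corresponding objects of the constant field $a\equiv\bar a$. All the estimates above apply to them.

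## 4. The approximate semigroup property

In §§4–6 the matrices $a(x)$ are i.i.d. Independence is used only in the following proposition.

**Proposition 4.** *For $t\ge1$, $\xi\in\mathbb T$ and $1\le|x|\le t$,*
$$|\phi_{2t}(\xi)-\phi_t(\xi)^2|\le C|\xi|^2\,t^{1-2\beta}, \tag{4.1}$$
$$|\nabla\nabla^*(k_{2t}-k_t*k_t)(x)|\le C\,t^{-1-d/2}\,|x|^{-\beta}. \tag{4.2}$$

*Proof.* Let $a^z$ be $a$ with $a(z)$ independently resampled, and put $\partial_zF=F(a)-F(a^z)$. For square-integrable $F,H$ with values in a Hilbert space, put $\operatorname{Cov}(F,H)=\mathbb E(F,H)-(\mathbb EF,\mathbb EH)$. The covariance form of the Efron–Stein inequality is
$$|\operatorname{Cov}(F,H)|\le\sum_z\|\partial_zF\|_{\mathbb P}\|\partial_zH\|_{\mathbb P}. \tag{4.3}$$
To see it, enumerate the sites as $z_1,z_2,\dots$. The $n$th martingale increment of $F$ is $\mathbb E[\partial_{z_n}F\mid a(z_1),\dots,a(z_n)]$. Orthogonality of increments, Cauchy–Schwarz and Jensen's inequality give (4.3).

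A prime will denote evaluation at $a^0$, which has the same law as $a$. The matrix $B=a^0(0)-a(0)$ has operator norm at most $1$, and Duhamel's formula reads
$$\partial_0P_t(x,y)=\int_0^t(P_s\nabla^*)(x,0)\;B\;(\nabla P'_{t-s})(0,y)\,ds. \tag{4.4}$$
Each time we use (4.4), we bound one factor deterministically and the other in mean square. No higher moments are needed.

**Proof of (4.1).** By (3.2), $\phi_{2t}-\phi_t^2=\operatorname{Cov}(U_t,U_t)$. By (3.1) and stationarity, $\|\partial_{-x}U_t\|_{\mathbb P}=\|\partial_0(P_tw_\xi)(x)\|_{\mathbb P}$. Apply (4.4) to $w_\xi$, and use Minkowski's inequality, (2.2) and (3.3):
$$\Big(\sum_z\|\partial_zU_t\|_{\mathbb P}^2\Big)^{1/2}\le\int_0^t\big\|m_s\,(D_\xi U_{t-s})'\big\|_{\mathbb P}\,ds\le C|\xi|\int_0^t(1+s)^{-1/2-\beta}ds\le C|\xi|\,t^{1/2-\beta}.$$
Now (4.1) follows from (4.3).

**Proof of (4.2).** Let $F_x=(\nabla P_t)(x,\cdot)$, with components $F^i_x\in\ell^2(\mathbb Z^d)$. Since $P_t$ is symmetric, $(F_x^i,F_0^j)=(\nabla_iP_t^2\nabla_j^*)(x,0)$. Likewise $(\mathbb EF_x^i,\mathbb EF_0^j)=(\nabla_i(\mathbb EP_t)^2\nabla_j^*)(x,0)$. Therefore
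$$\nabla_i\nabla_j^*(k_{2t}-k_t*k_t)(x)=\operatorname{Cov}(F_x^i,F_0^j). \tag{4.5}$$

Put $h(x)=\|\partial_0F_x\|_{\mathbb P}$. By stationarity, $\|\partial_zF_x\|_{\mathbb P}=h(x-z)$. With $S_r=\{y\in\mathbb Z^d:|y|\ge r\}$, we claim that
$$\|h\|_{S_r}\le C\,t^{-1/2-d/4}(1+r)^{-\beta}\qquad(0\le r\le t/2). \tag{4.6}$$
By (4.4) and Minkowski's inequality,
$$\|h\|_{S_r}\le\int_0^t\big\|\,\|n_s\|_{S_r}\;m'_{t-s}\big\|_{\mathbb P}\,ds .$$

For $s\le t/2$, Lemma 3 gives $\|m'_{t-s}\|_{\mathbb P}\le Ct^{-1/2-d/4}$, and we bound $n_s$ deterministically:

- If $s\le r$, then (2.3) with $\mu=(1+r)^{-1/2}$ gives $n_s(y)\le Ce^{-\mu|y|}$. Hence $\|n_s\|_{S_r}\le C(1+r)^{-2}$.
- If $s\ge r$, then (2.2) gives $\|n_s\|\le C(1+s)^{-1-\beta}$.

So the interval $[0,t/2]$ contributes at most the right side of (4.6).

For $s\ge t/2$ we exchange the roles of the two factors. By (2.2) and Lemma 3, $\|n_s\|_{\mathbb P}\le Ct^{-1-d/4}$, while $m'_{t-s}\le C(1+t-s)^{-1/2-\beta}$ deterministically. This interval contributes at most $Ct^{-1/2-d/4-\beta}$, which proves (4.6).

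For every $z$, one of $|x-z|$ and $|z|$ is at least $|x|/2$. By (4.3) and Cauchy–Schwarz,
$$|\operatorname{Cov}(F_x^i,F_0^j)|\le\sum_zh(x-z)h(-z)\le2\|h\|_{S_0}\|h\|_{S_{|x|/2}}\le Ct^{-1-d/2}|x|^{-\beta}.\qquad∎$$

## 5. Homogenization by doubling

Set $\nu=\beta/16$.

**Lemma 5.** *For $t\ge1$, $\ \sup_{\xi\in\mathbb T}|\phi_t(\xi)-\bar\phi_t(\xi)|\le Ct^{-\nu}$.*

*Proof.* We make a crude Taylor expansion at an early time $T\ge1$, and propagate it with (4.1).

**Step 1: expansion.** By (3.2) and Taylor's formula in time,
$$\phi_T(\xi)=1-T(1,L_\xi1)+\int_0^T(T-s)\,(L_\xi1,e^{-sL_\xi}L_\xi1)\,ds .$$
Let $b=D^*(a(0)\xi)$, which is linear in $\xi$. We have $D_\xi1=\sigma=i\xi+O(|\xi|^2)$, and $D_\xi=D+O(|\xi|)$ in operator norm. Consequently
$$(1,L_\xi1)=\xi\cdot\mathbb E[a(0)]\xi+O(|\xi|^3),\qquad L_\xi1=ib+O(|\xi|^2).$$
Also $\|e^{-sL_\xi}-e^{-sL_0}\|\le s\|L_\xi-L_0\|\le Cs|\xi|$. Thus
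$$\phi_T(\xi)=1-T\,\xi\cdot A_T\xi+O(T^3|\xi|^3), \tag{5.1}$$
where the symmetric matrix $A_T$ is defined by
$$\xi\cdot A_T\xi=\xi\cdot\mathbb E[a(0)]\xi-\int_0^T\Big(1-\frac sT\Big)(b,e^{-sL_0}b)\,ds .$$

By monotone convergence and the spectral theorem, as $T\to\infty$ the last integral tends to
$$\int_0^\infty(b,e^{-sL_0}b)\,ds=-\inf_{f\in L^2(\Omega;\mathbb R)}\big\{2(b,f)+(f,L_0f)\big\}.$$
Expanding the square in (1.1) shows that $A_T\to\bar a$.

Insert (5.1) into (4.1), divide by $2T|\xi|^2$, and let $\xi\to0$ along rays. This gives $|A_{2T}-A_T|\le CT^{-2\beta}$. Summing over $T,2T,4T,\dots$ gives
$$|A_T-\bar a|\le CT^{-2\beta}. \tag{5.2}$$

**Step 2: doubling.** Fix $\xi\ne0$ and put
$$\rho(t)=\frac{|\phi_t(\xi)-\bar\phi_t(\xi)|}{t|\xi|^2}.$$
The function $\bar\phi_T$ satisfies (5.1) with $\bar a$ in place of $A_T$. So (5.2) gives $\rho(T)\le C(T^{-2\beta}+T^2|\xi|)$.

Since $\bar\phi_{2t}=\bar\phi_t^2$ and $|\phi_t^2-\bar\phi_t^2|\le2|\phi_t-\bar\phi_t|$, inequality (4.1) gives $\rho(2t)\le\rho(t)+Ct^{-2\beta}$. Hence
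$$\rho(2^nT)\le C\big(T^{-2\beta}+T^2|\xi|\big)\qquad(n\ge0).$$

Given $t\ge1$, choose $n\ge0$ so that $T=2^{-n}t\in[t^{1/8},2t^{1/8})$. If $|\xi|\sqrt t\le t^\nu$, then
$$|\phi_t-\bar\phi_t|\le Ct^{2\nu}\big(t^{-\beta/4}+t^{\nu-1/4}\big)\le Ct^{-\nu}.$$
If $|\xi|\sqrt t>t^\nu$, then both $\phi_t$ and $\bar\phi_t$ are at most $Ct^{-\nu}$, by (3.3). At $\xi=0$ both equal $1$. ∎

## 6. Proof of Theorem A

### 6.1 Integration in time

Let $W_t=\nabla\nabla^*(k_t-\bar k_t)$. The quantity to be estimated is
$$Z(x)=\nabla\nabla^*(G_\eta-\bar G_\eta)(x)=\int_0^\infty e^{-\eta t}\,W_t(x)\,dt .$$
By Lemma 3,
$$|W_t(x)|\le C(1+t)^{-1-d/2}. \tag{6.1}$$
This settles $x=0$, so assume $|x|\ge1$.

By Lemmas 3 and 5, for $t\ge1$,
$$|\nabla\nabla^*(k_t*k_t-\bar k_{2t})(x)|\le\int_{\mathbb T}|\sigma|^2\,|\phi_t-\bar\phi_t|\,(\phi_t+\bar\phi_t)\le Ct^{-1-d/2-\nu}.$$
Adding (4.2), and renaming $2t$ as $t$, we get
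$$|W_t(x)|\le C\,t^{-1-d/2}\,|x|^{-\nu}\qquad(t\ge2|x|). \tag{6.2}$$
By (2.3) we also have
$$|W_t(x)|\le C\exp\big(C\mu^2t-\mu|x|\big)\qquad(t>0,\ 0\le\mu\le1). \tag{6.3}$$

Split the integral for $Z$ at $t_0=2|x|^{2-\nu/d}\ge2|x|$. Use (6.3) with $\mu=t_0^{-1/2}$ before $t_0$, and (6.2) after $t_0$. This gives
$$|Z(x)|\le Ct_0\,e^{-|x|/\sqrt{t_0}}+Ct_0^{-d/2}|x|^{-\nu}\le C|x|^{-d-\nu/2}. \tag{6.4}$$
This proves (1.2) when $\sqrt\eta|x|\le1$.

When $\sqrt\eta|x|>1$, use (6.3) for all $t$, with $\mu=c\sqrt\eta$ and $c$ small. This gives
$$|Z(x)|\le C\eta^{-1}e^{-c\sqrt\eta|x|}\le C|x|^2e^{-c\sqrt\eta|x|}. \tag{6.5}$$
Let $\varepsilon=\nu/(4d+12)$. Multiplying (6.4) to the power $1-\varepsilon$ by (6.5) to the power $\varepsilon$ gives (1.2), with $\alpha=\nu/4$ and $\gamma=c\varepsilon$. ∎

### 6.2 The continuum Green's function

Let $g_t$ be the Gaussian on $\mathbb R^d$ with Fourier transform $e^{-t\xi\cdot\bar a\xi}$. The continuum homogenized Green's function is $\Gamma_\eta=\int_0^\infty e^{-\eta t}g_t\,dt$.

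Let $\mathcal D$ be either $-\partial^2/\partial x_i\partial x_j$ or $\nabla_i\nabla_j^*$. Let $x\neq0$ be a lattice point at which $\mathcal D\Gamma_\eta(x)$ does not involve the singular value $\Gamma_\eta(0)$. We show that $\nabla_i\nabla_j^*\bar G_\eta(x)$ may be replaced by $\mathcal D\Gamma_\eta(x)$ in (1.2). By the argument above, it suffices to check (6.2) and (6.3) for $\nabla_i\nabla_j^*\bar k_t-\mathcal Dg_t$.

Write both terms as Fourier integrals over $\mathbb R^d$, extending the first integrand by zero outside $\mathbb T$. The integrands differ by at most $C(|\xi|^3+t|\xi|^5)e^{-ct|\xi|^2}$. The difference is therefore at most $Ct^{-(d+3)/2}$, which implies (6.2).

Next, $\mathcal Dg_t(x)$ is an average of second derivatives of $g_t$ at points $y$ with $|y|\ge1$ and $|y-x|\le2$. At such points these derivatives are at most $Ce^{-|y|^2/(8t)}\le Ce^{2\mu^2t-\mu|y|}$. Together with (2.3), this gives (6.3).

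## 7. Proof of Theorem B

We only need a substitute for (4.3). In this section $\partial_z$ denotes the gradient with respect to $\omega(z)$, and
$$[F]_S^2=\sum_{z\in S}\|\partial_zF\|^2_{\mathbb P},\qquad[F]=[F]_{\mathbb Z^d}.$$

We use the finite-dimensional Helffer–Sjöstrand formula [HS, NS1]. Let $\mathcal H$ be smooth and uniformly convex on $\mathbb R^n$, with bounded derivatives of every order at least two, and let $\mathbb P\propto e^{-\mathcal H}$. Let $M\ge0$ be the self-adjoint operator on $L^2(\mathbb P)$ with quadratic form $\mathbb E|\operatorname{grad}f|^2$. Then, for real $F,H\in C^1_b(\mathbb R^n)$,
$$\operatorname{Cov}(F,H)=\mathbb E\big[\operatorname{grad}F\cdot(M+\mathcal H'')^{-1}\operatorname{grad}H\big]. \tag{7.1}$$

**Lemma 6.** *Let $F,H$ be $C_b^1$ functions of finitely many $\omega(z)$, with values in a Hilbert space. For integers $1\le r\le R$,*
$$|\operatorname{Cov}(F,H)|\le C\Big([F]_{Q_r^c}\,[H]+[F]\,[H]_{Q_{R+1}}+(r/R)^{\theta/2}[F]\,[H]\Big).$$
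*In particular, $|\operatorname{Cov}(F,H)|\le C[F][H]$.*

*Proof.* By expansion in an orthonormal basis and Cauchy–Schwarz, we may take $F,H$ real-valued. Both sides are continuous under convergence in law of $\omega$. So it suffices to treat the measure defined by (1.3), with $N$ large and with constants independent of $N$ and $\kappa$. We may also mollify $V$, which preserves the bounds on $V''$.

Put $\tilde M=M+2\kappa^2$ and $\tilde L=\nabla^*V''(\nabla\psi)\nabla$, so that $M+\mathcal H''=\tilde M+\tilde L$. For a square-integrable random vector field $g$ on the torus, define $\mathcal Kg=\nabla u$, where
$$(\tilde M+\tilde L)u=\nabla^*g .$$
Since $\operatorname{grad}F=\nabla^*\partial F$, formula (7.1) reads $\operatorname{Cov}(F,H)=(\partial F,\mathcal K\partial H)$. Here and in the rest of this proof, inner products and norms include the expectation. Testing the equation with $u$ gives $\|\mathcal K\|\le1/\lambda$.

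Suppose that $g=0$ on $Q_{R+1}$. Then $\tilde Lu=-\tilde Mu$ on $Q_R$. Repeat the proof of Lemma 1 for $\tilde L$, taking expectations in (2.1). The operator $\tilde M\ge0$ acts only on the variable $\psi$, the function $u-v$ does not depend on $x$, and $\sum\chi v=0$. So the first term on the right of (2.1) becomes
$$-\sum_x\chi(x)\,\mathbb E[v(x)\tilde Mu(x)]=-\sum_x\chi(x)\,\mathbb E[v(x)\tilde Mv(x)]\le0,$$
and can be dropped. The rest of that proof gives
$$\|\mathcal Kg\|_{Q_r}\le C(r/R)^{\theta/2}\|g\|.$$

Now split $\partial F$ into its parts on and off $Q_r$, and $\partial H$ into its parts on and off $Q_{R+1}$. The last estimate bounds $(1_{Q_r}\partial F,\mathcal K1_{Q_{R+1}^c}\partial H)$. The bound $\|\mathcal K\|\le1/\lambda$ handles the other terms. ∎

*Proof of Theorem B.* Lemma 6 applies to $U_t$ and $F^i_x$. Indeed, a row of $L^n$ depends on at most $C(1+n)^d$ of the variables $\omega(z)$, and $\partial_zL^n$ has norm at most $n\Lambda C^n$ on $\ell^2$ and $\ell^\infty$. Truncating the exponential series thus gives local approximations that converge both uniformly and in the seminorm $[\,\cdot\,]$.

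Sections 2 and 3 require no change. Formula (4.4) holds for each component of $\partial_0$, with $P'=P$ and with $-B$ the corresponding partial derivative of $\tilde a$ at $\omega(0)$. The computations in §4 therefore give
$$[U_t]\le C\Lambda|\xi|\,t^{1/2-\beta},\qquad\|h\|_{S_r}\le C\Lambda\,t^{-1/2-d/4}(1+r)^{-\beta}\quad(0\le r\le t/2).$$
By Lemma 6, (4.1) holds with constant $C\Lambda^2$.

For $C\le|x|\le t$, apply Lemma 6 to (4.5) with
$$F=F_0^j,\qquad H=F_x^i,\qquad r=\lceil|x|^{1/2}\rceil,\qquad R=\big\lfloor|x|/(4\sqrt d)\big\rfloor .$$
Then $[F]_{Q_r^c}\le\|h\|_{S_r}$ and $[H]_{Q_{R+1}}\le\|h\|_{S_{|x|/2}}$, while $[F],[H]\le\|h\|$. Hence
$$|\nabla\nabla^*(k_{2t}-k_t*k_t)(x)|\le C\Lambda^2\,t^{-1-d/2}|x|^{-\beta/2}.$$
For bounded $|x|$, the same estimate follows from $|\operatorname{Cov}(F,H)|\le C[F][H]$.

The constant in (4.1) enters the proof of Lemma 5 linearly, and $\beta/2\ge\nu$. So (6.2) holds with constant $C(1+\Lambda)^2$. Taking its geometric mean with (6.1), which does not involve $\Lambda$, gives
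$$|W_t(x)|\le C(1+\Lambda)\,t^{-1-d/2}|x|^{-\nu/2}\qquad(t\ge2|x|\ge2).$$
The time integration of §6.1, with $\nu/2$ in place of $\nu$, completes the proof. ∎
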